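\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\EE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pv}{p.v.}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainlemma*}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular integrals which do not detect rectifiability]{A family of singular integral operators\\ which do not detect the rectifiability\\ of Ahlfors--David regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

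\begin{abstract}
We consider the singular integral operators $T_{k_t}$ in the plane with kernels
$$
k_t(z)=\frac{(\Re z)^3}{|z|^4}+t\cdot\frac{\Re z}{|z|^2},\qquad t\in\R.
$$
Chunaev, Mateu and Tolsa proved that the $L^2$-boundedness of $T_{k_t}$ forces rectifiability if $t<-\sqrt2$ or $t>-t_0$, where $t_0>0$ is a small constant. Counterexamples were known for two isolated values of $t$. We show that for every $t\in(-1,-\frac12+\varepsilon_0)$, where $\varepsilon_0>0$ is absolute, $T_{k_t}$ is $L^2$-bounded on a purely unrectifiable set which is moreover Ahlfors--David regular. Thus the David--Semmes question has a negative answer for a whole interval of these kernels, including the real part of the Jaye--Nazarov kernel $\bar z/z^2$. The sets are assembled from periodic equilibrium configurations, obtained by variational and fixed point methods.
\end{abstract}

\maketitle
\tableofcontents

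\section{Introduction and Theorems}

This paper is about the \textit{singular integral operators} (\textit{SIOs}) with kernels
\begin{equation}\label{kt}
k_t(z):=\frac{(\Re z)^3}{|z|^4}+t\cdot\frac{\Re z}{|z|^2}
=\Re\Big(\frac14\,\frac{\bar z}{z^2}+\Big(t+\frac34\Big)\frac1z\Big),\quad t\in\R,\qquad k_\infty(z):=\Re\frac1z .
\end{equation}
We find an interval of parameters for which these operators cannot tell rectifiable sets from unrectifiable ones, even among Ahlfors--David regular sets.

Let us fix the terminology. A \textit{measure} is a positive locally finite Borel measure on $\C$, and $\HH$ denotes length. A Borel set $E$ with $0<\HH(E)<\infty$ is a \textit{$1$-set}. It is \textit{rectifiable} if countably many Lipschitz graphs cover $\HH$-almost all of it, and \textit{purely unrectifiable} if every Lipschitz graph meets it in zero length. A measure $\mu$ is \textit{Ahlfors--David regular} (\textit{AD-regular}) if
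$$
C^{-1}r\le\mu(B(z,r))\le Cr,\qquad z\in\spt\mu,\quad 0<r<\diam(\spt\mu),
$$
and a closed set $E$ is AD-regular if it is the support of $\HH\lfloor E$ and this measure is AD-regular. We say that $T_{k_t}$ is \textit{$L^2(\mu)$-bounded}, and write $\|T_{k_t}\|_{L^2(\mu)}<\infty$, if the operators
$$
T_{k_t,\varepsilon}f(z):=\int_{|z-w|>\varepsilon}k_t(z-w)f(w)\,d\mu(w)
$$
are bounded on $L^2(\mu)$ uniformly in $\varepsilon>0$.

David and Semmes proved that an AD-regular set is uniformly rectifiable if \textit{all} smooth odd Calder\'on--Zygmund kernels give bounded operators on it, and asked whether a \textit{single} kernel suffices (see \cite{DS}). For the Riesz kernel the answer is yes; see \cite{MMV} for dimension one, \cite{NTV} for codimension one and the preprint \cite{O} for the remaining cases. The kernels \eqref{kt} are the simplest testing ground for the question of which other kernels have this property. Here is what is known, $E$ being a $1$-set.

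The curvature method gives
$$
\|T_{k_t}\|_{L^2(\HH\lfloor E)}<\infty,\quad t\in(-\infty,-2]\cup[0,\infty]\quad\Rightarrow\quad E\textit{ is rectifiable}.\eqno{(A)}
$$
This is due to David and L\'eger \cite{L} for $t=\infty$, to Chousionis, Mateu, Prat and Tolsa \cite{CMPT} for $t=0$, and to Chunaev \cite{Ch} for the other values. For $t\in(-2,0)$ the symmetrization of $k_t$ changes sign. In spite of this, Chunaev, Mateu and Tolsa \cite{CMT1,CMT2} proved that for an absolute constant $t_0>0$
$$
\|T_{k_t}\|_{L^2(\HH\lfloor E)}<\infty,\quad t\in(-2,-\sqrt2)\cup(-t_0,0)\quad\Rightarrow\quad E\textit{ is rectifiable}.\eqno{(B)}
$$
If $E$ is AD-regular, then in both $(A)$ and $(B)$ it is uniformly rectifiable \cite{CMT2}.

In the opposite direction, Huovinen \cite{H} and Jaye and Nazarov \cite{JN} showed, respectively, that
$$
t=-1\ \textit{ or }\ t=-\tfrac34\quad\Rightarrow\quad\exists\textit{ purely unrectifiable }E:\ \|T_{k_t}\|_{L^2(\HH\lfloor E)}<\infty.\eqno{(C)}
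$$
Each example rests on an exact cancellation which occurs for one value of $t$ only, and the set of Jaye and Nazarov is not AD-regular. To our knowledge no other counterexample for the family \eqref{kt} has appeared; see the accounts in \cite{CLZ,M2}. (There are AD-regular examples for kernels designed to fit a given Cantor set \cite{D2}.) Our main result is the following.

\begin{theorem}\label{thm}
There is an absolute constant $\varepsilon_0>0$ such that for every
$$
t\in\big(-1,\,-\tfrac12+\varepsilon_0\big)
$$
there exists a compact, AD-regular, purely unrectifiable set $E\subset\C$ with $\|T_{k_t}\|_{L^2(\HH\lfloor E)}<\infty$.
\end{theorem}

So the two values in $(C)$ are not accidents: the exceptional parameters fill an interval, and AD-regularity does not remove them. The case $t=-3/4$ deserves a separate statement.

\begin{corollary}
The SIO with kernel $\Re(\bar z/z^2)$ is $L^2$-bounded on an AD-regular purely unrectifiable set.
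\end{corollary}

The picture for AD-regular sets is now as follows.
\begin{center}
\smallskip
\begin{tabular}{c|c}
$t$ & Does $L^2$-boundedness imply rectifiability?\\ \hline
$(-\infty,-\sqrt2)$ & yes, by $(A)$ and $(B)$\\
$[-\sqrt2,-1)$ & not decided here\\
$-1$ & see \cite{H}\\
$(-1,-\frac12+\varepsilon_0)$ & no, by Theorem \ref{thm}\\
$[-\frac12+\varepsilon_0,-t_0]$ & not decided here\\
$(-t_0,\infty]$ & yes, by $(A)$ and $(B)$
\end{tabular}
\smallskip
\end{center}

\begin{remark}
Theorem \ref{thm} falls short of a complete classification. We prove nothing about the two undecided intervals, and our $\varepsilon_0$ is small and not optimal. Nor do we claim anything about the complex kernel $\bar z/z^2$.
\end{remark}

\section{Notation and definitions}

\subsection{Constants}
The parameter $t\in(-1,-1/4)$ is fixed, and we write $k=k_t$ and $z=x+iy$. The letters $c$, $C$ and the symbols $\lesssim$, $\approx$ involve positive constants which, unless we say otherwise, depend only on $t$. Constants with subscripts keep their values. We write $\|\sigma\|$ for the total mass of $\sigma$, and
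$$
T\sigma(z):=\pv\int k(z-w)\,d\sigma(w).
$$
It helps to think of $T\sigma(z)$ as a horizontal force exerted by $\sigma$ at $z$.

\subsection{The kernel near the two axes}
On the horizontal axis $k(x)=(1+t)/x$. On the vertical axis $k$ vanishes. For $y\ne0$,
$$
k(x+iy)=\frac{\kappa(x/y)}{y},\qquad \kappa(s):=\frac{s^3}{(1+s^2)^2}+\frac{ts}{1+s^2}.
$$
Since $t<-1/4$,
\begin{equation}\label{kappa}
\kappa'(s)\le-\tfrac18\qquad\text{for }|s|\le s_1:=\tfrac1{10}.
\end{equation}
By an \textit{arc} we mean a graph $\{a(y)+iy:y\in I\}$ over a compact interval $I$ with $\Lip a\le s_1$, equipped with the measure $dy$. The force which an arc exerts on itself is
$$
\mathcal Sa(y):=\pv\int_I\kappa\Big(\frac{a(y)-a(y')}{y-y'}\Big)\frac{dy'}{y-y'}.
$$

\subsection{Known results}
We use three standard facts.

\smallskip
\textbf{(F1)} \cite{D1}, \cite[Theorem I.1.8]{DS}. Call a compact connected set $\Gamma$ a \textit{$C$-regular continuum} if $\HH(\Gamma\cap B(z,r))\le Cr$ for all discs. On such a set $T$ is $L^2(\HH\lfloor\Gamma)$-bounded with norm controlled by $C$, and the principal values exist a.e.\ and in $L^2$. In particular, if $\sigma$ has bounded density with respect to $\HH\lfloor\Gamma$ and $\psi$ is Lipschitz, then
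\begin{equation}\label{weak}
\int\psi\,T\sigma\,d\sigma=\frac12\iint k(z-w)\big(\psi(z)-\psi(w)\big)\,d\sigma(z)\,d\sigma(w).
\end{equation}

\textbf{(F2)} (The $T1$ theorem \cite{DJS} and Cotlar's inequality.) Let $\mu$ be a finite AD-regular measure of the kind described in (F1). Then the $L^2(\mu)$-norms of the truncations of $T$ are bounded in terms of the AD-regularity constant and $\|T\mu\|_{BMO(\mu)}$ only.

\smallskip
\textbf{(F3)} If $\Lip a,\Lip\tilde a\le s_1$, then $\|\mathcal Sa-\mathcal S\tilde a\|_{L^2(I)}\lesssim\|a'-\tilde a'\|_{L^2(I)}$. This follows by expanding $\kappa$ in a power series, because the $j$th Calder\'on commutator, viewed as a multilinear operator, maps $L^2\times L^\infty\times\dots\times L^\infty$ to $L^2$ with norm polynomial in $j$; see \cite{Mu}.

\subsection{Configurations}
Let $s_0\in(0,s_1]$ and $C_0\ge1$ be given. A pair $(\omega,\rho)$ is \textit{admissible} if
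$$
\omega=s+i,\ \ |s|\le s_0,\ \ \rho=1,\qquad\text{or}\qquad\omega=1,\ \ C_0^{-1}\le\rho\le C_0 .
$$
An \textit{admissible segment} of type $(\omega,\rho)$ is the image of the measure $\rho\,dv$ on an interval $[0,\lambda]$ under a map $v\mapsto z_0+v\omega$. A \textit{configuration} is a finite sum of admissible segments with disjoint supports. We also need the periodized kernel
$$
K_\omega(z):=\lim_{N\to\infty}\sum_{|n|\le N}k(z+n\omega).
$$
If the translates of $\spt\sigma$ by $\Z\omega$ are disjoint, then $K_\omega*\sigma$, understood as a principal value, is the force exerted by all the translates of $\sigma$ together.

\section{Main Lemma and proof of Theorem \ref{thm}}

Theorem \ref{thm} follows from the next statement. It says that a line can be replaced by a non-flat periodic pattern which exerts almost no force on itself. What matters is that the constants do not depend on the error $\varepsilon$.

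\begin{mainlemma*}
There is an absolute constant $\varepsilon_0\in(0,1/4)$ such that for each $t\in(-1,-\frac12+\varepsilon_0)$ one can find $s_0$, $C_0$ and $C_1\ge1$ with the following property. For every admissible pair $(\omega,\rho)$ and every $\varepsilon\in(0,1/2)$ there is a configuration $\sigma$ whose translates by $\Z\omega$ have disjoint supports and such that
\begin{enumerate}
\item[(a)] $(1-\varepsilon)\rho\le\|\sigma\|\le\rho$;
\item[(b)] $\sigma(B(z,r))\ge r/C_1$ for $z\in\spt\sigma$ and $r\le1$;
\item[(c)] $\spt\sigma\cup\{0\}$ lies in a $C_1$-regular continuum $\Gamma\subset B(0,C_1)$;
\item[(d)] $|\Im((\zeta-\zeta')\bar\omega)|\ge1/C_1$ for some $\zeta,\zeta'\in\spt\sigma$;
\item[(e)] $\|K_\omega*\sigma\|_{L^2(\sigma)}\le\varepsilon$.
\end{enumerate}
\end{mainlemma*}

We call such a $\sigma$ an \textit{$\varepsilon$-pattern}. As in \cite{H,JN}, the set $E$ is obtained by inserting building blocks at rapidly decreasing scales.

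\subsection{Refining a configuration}
Let $\mu=\sum_J\mu_J$ be a configuration. For each of its segments $J=z_0+[0,\lambda]\omega$ fix an $\varepsilon$-pattern $\sigma$ for the type $(\omega,\rho)$ of $J$. Given a small $h>0$, put $N_J=\lfloor\lambda/h\rfloor$ and $h_J=\lambda/N_J\in[h,2h]$. Cut $J$ into $N_J$ equal pieces and replace the $j$th piece by a \textit{cell}: the image of $h_J\sigma$ under the map
$$
\zeta\mapsto z_0+h_J(j\omega+\zeta).
$$
Let $\mu_J^h$ be the sum of these cells and $\mu^h=\sum_J\mu^h_J$. If $h$ is small, then $\mu^h$ is again a configuration.

\begin{lemma}\label{lem-refine}
For every bounded Lipschitz function $\phi$,
$$
\limsup_{h\to0}\|T(\phi\mu^h)\|_{L^2(\mu^h)}\le\|T(\phi\mu)\|_{L^2(\mu)}+C(\mu,\phi)\,\varepsilon .
$$
\end{lemma}

\begin{proof}
The measures $\mu^h_J$ converge weakly to $\tilde\mu_J:=\|\sigma\|\rho^{-1}\mu_J$. Put $\tilde\mu=\sum_J\tilde\mu_J$. For $\zeta\in\spt\sigma$ and $n\ne0$ we have $T\sigma(\zeta+n\omega)=\|\sigma\|k(\omega)/n+O_\sigma(n^{-2})$. Hence, at the point $z=z_0+h_J(j\omega+\zeta)$ of the $j$th cell,
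$$
T\mu^h_J(z)=K_\omega*\sigma(\zeta)+\|\sigma\|k(\omega)\log\frac{j}{N_J+1-j}+O_\sigma\Big(\frac1{\min(j,N_J+1-j)}\Big).
$$
By (e), the first term has $L^2(\mu_J^h)$-norm at most $\varepsilon\sqrt\lambda$. The norm of the third term tends to zero. The second term, regarded as a step function on $J$, converges in $L^2$ to
$$
T\tilde\mu_J(z_0+v\omega)=\|\sigma\|k(\omega)\log\frac v{\lambda-v}.
$$

Near $J$, the difference $T(\phi\mu^h)-\phi\,T\mu_J^h$ is given by kernels which are bounded and are continuous off the diagonal. As $\tilde\mu$ has no atoms, this difference converges uniformly near $J$ to the continuous function $T(\phi\tilde\mu)-\phi\,T\tilde\mu_J$. So the upper limit in the statement is at most $\|T(\phi\tilde\mu)\|_{L^2(\tilde\mu)}+C(\mu,\phi)\varepsilon$. Finally, by (a),
$$
\|T(\phi\tilde\mu)\|_{L^2(\tilde\mu)}\le\|T(\phi\mu)\|_{L^2(\mu)}+\varepsilon\sum\nolimits_J\|T(\phi\mu_J)\|_{L^2(\mu)}.\qedhere
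$$
\end{proof}

\subsection{The construction}
Let $\mathcal B$ be the family of discs $B=B(z,r)$ with $r=2^{-j}\le1$, $z\in r(\Z+i\Z)$ and $|z|\le20$. For each $B\in\mathcal B$ fix a Lipschitz function $\phi_B$ with $\chi_{8B}\le\phi_B\le\chi_{9B}$. Put $A_0=100C_1$.

Let $\mu_0$ be length on $[0,i]$ and $h_0=1$. Suppose that a configuration $\mu_n$ and a number $h_n$ have been defined. Take $d_n\in(0,h_n]$ not exceeding the lengths of the segments of $\mu_n$ or the distances between them. We set $\mu_{n+1}=\mu_n^{h_{n+1}}$, using $\varepsilon$-patterns with $\varepsilon\le4^{-n-1}$ and a scale $h_{n+1}\le d_n/((n+1)A_0^2)$. By Lemma \ref{lem-refine} we can choose first $\varepsilon$ and then $h_{n+1}$ so small that
\begin{equation}\label{step}
\|T(\phi_B\mu_{n+1})\|_{L^2(\mu_{n+1})}\le\|T(\phi_B\mu_n)\|_{L^2(\mu_n)}+2^{-n}\sqrt r
\end{equation}
for the finitely many $B\in\mathcal B$ of radius $r\ge h_n$.

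In passing from $\mu_n$ to $\mu_l$, $l>n$, mass is moved by at most $10C_1h_{n+1}$, and every piece loses at most a fraction $4^{-n}/2$ of its mass. So $\mu_n$ converges weakly to a measure $\mu$. Put $E=\spt\mu$.

\subsection{AD-regularity}
A disc of radius at most $10A_0h_n$ meets cells of generation $n$ from only one segment of $\mu_{n-1}$, hence boundedly many such cells. By (b) and (c), $\mu_n(B(z,r))\approx r$ for $z\in\spt\mu_n$ and $r\le10A_0h_n$. Now let $l>n$, $z\in\spt\mu_l$ and $A_0h_{n+1}\le r\le A_0h_n$. If $z'$ is a point of $\spt\mu_n$ nearest to $z$, then
$$
\tfrac12\,\mu_n(B(z',r/2))\le\mu_l(B(z,r))\le\mu_n(B(z',2r)).
$$
Thus the measures $\mu_l$ are AD-regular with a common constant. So is $\mu$, and therefore $\mu\approx\HH\lfloor E$.

\subsection{Boundedness}
We claim that
\begin{equation}\label{test}
\|T(\phi_B\mu_l)\|_{L^2(\mu_l)}\lesssim\sqrt r\qquad\text{for all }l\ge0\text{ and }B=B(z,r)\in\mathcal B .
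\end{equation}
This is clear for $l=0$. Suppose that $l\ge1$ and $r<h_{l-1}$. The cells of generation $l$ which meet $10B$ come from boundedly many cells of generation $l-1$, all attached to one segment (from $\mu_0$ itself if $l=1$). Take the union of this segment with the rescaled continua $\Gamma$ of those cells of generation $l-1$ and of all their children. It is connected by (c). It is a $C$-regular continuum, because a disc of radius $r'$ meets at most $C(1+r'/h_l)$ of the children. By (F1), the integral of $|T(\phi_B\mu_l)|^2$ over $10B$ is at most $Cr$. Outside $10B$ we use $|T(\phi_B\mu_l)(w)|\lesssim r/|w-z|$.

This proves \eqref{test} for all $l\le n$, where $n$ is the first index with $h_n\le r$. For $l>n$ it follows from \eqref{step}.

The oscillation of $T((1-\phi_B)\mu_l)$ on $2B$ is bounded, so \eqref{test} gives $\|T\mu_l\|_{BMO(\mu_l)}\lesssim1$. By (F2) the truncations of $T$ are bounded on $L^2(\mu_l)$ uniformly in $l$. Smooth truncations differ from sharp ones by a multiple of the maximal operator, and bounds for smooth truncations pass to the weak limit. Hence $T$ is $L^2(\mu)$-bounded, and so it is $L^2(\HH\lfloor E)$-bounded.

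\subsection{Pure unrectifiability}
Let $z\in E$ and $n\ge1$. The disc $B(z,Ch_n)$ contains two consecutive cells of generation $n$. By (d), the images of $\zeta$, $\zeta'$ and $\zeta+\omega$ in these cells span a triangle of area at least $ch_n^2$. Each vertex is within $Ch_{n+1}=o(h_n)$ of $E$. So $E$ has no tangent line at $z$. For an AD-regular set an approximate tangent is a true tangent, and approximate tangents to $E$ exist at almost every point of any rectifiable subset \cite[Chapter 15]{M1}. Thus $E$ is purely unrectifiable, and Theorem \ref{thm} is proved. \qed

\section{Other corollaries}

From $(C)$ it was known that $t_0\le3/4$. Theorem \ref{thm} lowers this bound.

\begin{corollary}
Every constant $t_0$ for which $(B)$ holds is smaller than $1/2$.
\end{corollary}

The $L^2$-boundedness of the Cauchy transform is invariant under bi-Lipschitz maps (see \cite{CMT2} for a proof). In our range even rotations may destroy boundedness.

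\begin{corollary}
Let $t\in(-1,-\frac12+\varepsilon_0)$, $t\ne-\frac34$. Then $T_{k_t}$ is $L^2$-bounded on some AD-regular set and unbounded on a rotated copy of it.
\end{corollary}

\begin{proof}
Let $E$ be given by Theorem \ref{thm} and $\lambda=e^{2\pi i/3}$. By \eqref{kt}, $\sum_{j=0}^2\lambda^jk(\lambda^jz)=\frac32(t+\frac34)/z$. If $T_{k_t}$ were bounded on $\lambda E$ and $\lambda^2E$, the Cauchy transform would be bounded on $E$, contrary to \cite{MMV}.
\end{proof}

\section{Plan of the proof of Main Lemma}\label{sec-plan}

Horizontal lines are easy. If $\omega=1$, let $\sigma$ be length on $\{iy:|y|\le\rho/2\}$. Since $k$ is odd in $x$, we have $K_1(iy)=0$, and so $K_1*\sigma=0$ on $\spt\sigma$. Properties (a)--(d) hold with $C_1$ depending on $C_0$. Note that this step resets any density $\rho$ to $1$.

It remains to treat $\omega=s+i$ and $\rho=1$; from now on $K=K_{s+i}$. We first construct an \textit{exact pattern}. This is a probability measure $\sigma$ with $K*\sigma=0$ $\sigma$-a.e., made of arcs of slope at most $s_0$ and possibly one horizontal segment. The kernel $K$ is computed in Section \ref{sec-K}. In Section \ref{sec-bend} we show that by bending slightly, a short arc can cancel any smooth external force of mean zero. So a short arc behaves like a point mass.

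For $t$ near $-1/2$ vertical lines hardly interact, and finitely many arcs suffice (Section \ref{sec-half}). For $-1<t<-1/2$ the force $K(x)$ is repulsive at short range and attractive at long range, so there is an equilibrium measure on the horizontal axis. Its density, however, vanishes at the endpoints, which is incompatible with AD-regularity. This is the main difficulty. We break the two ends into infinitely many arcs whose masses tend to zero as they approach the continuous part, and we recover exact equilibrium by minimizing an energy. The heart of the proof is to show that the minimizer has density bounded above and below at all scales (Sections \ref{sec-param}--\ref{sec-gaps}). In Section \ref{sec-end} exact patterns are converted into $\varepsilon$-patterns.

\begin{remark}
The quadratic equation for the Cauchy transform used in Sections \ref{sec-upper} and \ref{sec-limit} is a standard tool in the theory of logarithmic equilibrium problems; see \cite{DKM}. The mechanical reading of $k_t$ is also not new: up to a constant, $k_{-1/2}$ is the horizontal force between edge dislocations, whose equilibria are studied in \cite{MRS}.
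\end{remark}

\section{The periodized kernel}\label{sec-K}

Put $\zeta=z/\omega$. Since $\bar z+n\bar\omega=\frac{\bar\omega}{\omega}(z+n\omega)+\bar\omega(\bar\zeta-\zeta)$, the partial fraction expansions of $\cot$ and $\sin^{-2}$ together with \eqref{kt} give
\begin{equation}\label{K}
K(z)=\Re\Big[\Big(t+\frac34+\frac{\bar\omega}{4\omega}\Big)\frac{\pi}{\omega}\cot\pi\zeta+\frac{\bar\omega(\bar\zeta-\zeta)}{4\omega^2}\,\frac{\pi^2}{\sin^2\pi\zeta}\Big].
\end{equation}
With $\xi=e^{-2\pi i\zeta}$ we have
\begin{equation}\label{xi}
\cot\pi\zeta=i\,\frac{1+\xi}{1-\xi},\qquad\frac1{\sin^2\pi\zeta}=\frac{-4\xi}{(1-\xi)^2},\qquad|\xi|=\exp\Big(-2\pi\,\frac{x-sy}{1+s^2}\Big).
\end{equation}
So, as $x\to+\infty$ with $y$ bounded, $K$ converges exponentially fast to
\begin{equation}\label{Kinf}
K(\infty)=\pi\Big(\frac{t+3/4}{1+s^2}-\frac{1-3s^2}{4(1+s^2)^2}\Big)=\pi\Big(t+\frac12\Big)+O(s^2),
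\end{equation}
and its derivatives decay exponentially. The difference $K-k$ is odd in $z$ and smooth in $(z,s)$ for $|y|\le1/2$, and it vanishes when $s=x=0$.

\begin{lemma}\label{lem-K}
Let $-1<t<-1/2$. There is $s_2\in(0,s_1]$ such that the following holds uniformly for $|s|\le s_2$.
\begin{enumerate}
\item[(a)] On the real line $K(x)=(1+t)\big(\frac1x-R(x)\big)$, where $R$ is odd and extends to a bounded analytic function on $\{|\Im z|\le1/2\}$, depending continuously on $s$ in the supremum norm.
\item[(b)] $K(x)\to K(\infty)\le-c$ as $x\to+\infty$.
\item[(c)] $|\nabla^jK(z)|\lesssim|x|^{-1-j}$ for $j=1,2,3$ and $|y|\le\frac12\min(|x|,1)$.
\item[(d)] Given $D>0$, we have $K'<0$ on $(0,D]$ if $|s|$ is small enough in terms of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are read off from \eqref{K}--\eqref{Kinf}. If $s=0$, then
$$
K(x)=\pi\Big(t+\frac12\Big)\coth\pi x+\frac{\pi^2x}{2\sinh^2\pi x},\qquad K'(x)=-\frac{\pi^2\,(t+\pi x\coth\pi x)}{\sinh^2\pi x}<0,
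$$
because $t>-1$. Together with (a) this gives (d).
\end{proof}

\section{Bending an arc}\label{sec-bend}

For a compact interval $I$ let $\mathcal A(I)$ be the set of functions $a:I\to\R$ with mean zero and $\Lip a\le s_1$. It is convex and compact in the uniform norm. Let $H(s)=-\int_0^s\kappa$ and
$$
\mathcal J(a):=\frac12\iint_{I\times I}H\Big(\frac{a(y)-a(y')}{y-y'}\Big)dy\,dy' .
$$
This functional is continuous on $\mathcal A(I)$, and strictly convex by \eqref{kappa}. By \eqref{weak} its derivative in a Lipschitz direction $\psi$ is $-\int\psi\,\mathcal Sa$.

\begin{lemma}\label{lem-bend}
Let $f:I\to\R$ satisfy $2|I|\Lip f\le s_1$, and let $\bar f$ be its mean. Then the unique minimizer $a$ of $\mathcal J(a)-\int fa$ on $\mathcal A(I)$ satisfies
$$
\Lip a\le2|I|\Lip f\qquad\text{and}\qquad\mathcal Sa+f=\bar f\quad\text{a.e.\ on }I .
$$
It depends continuously on $f$ in the uniform norm.
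\end{lemma}

\begin{proof}
Let $b$ be an odd $C^1$ function with $b=-\kappa$ on $[-s_1,s_1]$ and $b'\ge1/8$ on $\R$. Cut $I$ into $n$ equal intervals with midpoints $y_1<\dots<y_n$. For $(a_j)\in\R^n$ write $s_{jl}=(a_j-a_l)/(y_j-y_l)$. Minimizing the coercive convex function
$$
\frac{|I|}n\sum_{j<l}\int_0^{s_{jl}}b\;-\sum_jf(y_j)a_j
$$
on the hyperplane $\sum a_j=0$, we find a solution of
\begin{equation}\label{disc}
\sum_{l\ne j}\frac{b(s_{jl})}{j-l}=f(y_j)-\frac1n\sum_lf(y_l),\qquad1\le j\le n .
\end{equation}

Suppose that $L:=\max_js_{j,j+1}$ is positive and attained at $j$. All the slopes $s_{lp}$ are at most $L$. For $l>j+1$ the slope $s_{jl}$ is an average of $L$ and $s_{j+1,l}$, so $s_{jl}\ge s_{j+1,l}$ and
$$
\frac{b(s_{j+1,l})}{j+1-l}-\frac{b(s_{jl})}{j-l}\ge-b(L)\Big(\frac1{l-j-1}-\frac1{l-j}\Big).
$$
For $l<j$ the left hand side is similarly at least $-b(L)\big(\frac1{j-l}-\frac1{j+1-l}\big)$. Subtract equation $j$ in \eqref{disc} from equation $j+1$. The pair $\{j,j+1\}$ contributes $2b(L)$, and the two sums telescope. We obtain
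$$
\frac{|I|\Lip f}{n}\ge b(L)\Big(\frac1j+\frac1{n-j}\Big)\ge\frac{4b(L)}n\ge\frac L{2n}.
$$
Applying this also to $-a$ and $-f$, we get $|s_{jl}|\le2|I|\Lip f\le s_1$ for all $j\neq l$.

Interpolate linearly and let $n\to\infty$ along a subsequence. The limit $a$ lies in $\mathcal A(I)$ and obeys the same bound. Multiply \eqref{disc} by $\psi(y_j)|I|/n$, where $\psi$ is Lipschitz, sum in $j$ and symmetrize. The resulting Riemann sums converge, and we get
$$
\frac12\iint b\Big(\frac{a(y)-a(y')}{y-y'}\Big)\frac{\psi(y)-\psi(y')}{y-y'}\,dy\,dy'=\int(f-\bar f)\psi\,dy .
$$
So $\mathcal Sa+f=\bar f$, and by convexity $a$ is the minimizer. Continuity in $f$ follows from uniqueness and compactness.
\end{proof}

\section{Exact patterns for $t$ close to $-1/2$}\label{sec-half}

In this section the constants are absolute. We fix a large integer $q$ and then take $d$ large in terms of $q$; the symbol $o(\cdot)$ refers to $d\to\infty$. Put
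$$
\eta:=2\pi^2d\,e^{-2\pi d},\qquad s_0:=\eta,\qquad\varepsilon_0:=\eta^2 .
$$

\begin{lemma}\label{lem-half}
If $|t+\frac12|\le\varepsilon_0$ and $|s|\le s_0$, then there is an exact pattern $\sigma=\sum_{j=1}^q\sigma_j$, where $\sigma_j$ is the arc
$$
\gamma_j(y)=jd+a_j(y)+i(y_j+y),\qquad y\in I:=\big[-\tfrac1{2q},\tfrac1{2q}\big],
$$
with $a_j\in\mathcal A(I)$, $\Lip a_j\le s_0$, $y_1=0$ and $\theta_j:=y_{j+1}-y_j\in[0,\frac12]$.
\end{lemma}

\begin{proof}
For $d-1\le x\le qd$ and $|y|\le q$ we have $\xi=e^{-2\pi z}(1+o(1))$. By \eqref{K}--\eqref{Kinf},
\begin{equation}\label{far}
K(z)=2\pi^2x\,e^{-2\pi x}\cos2\pi y+o(\eta),\qquad|\nabla K(z)|\lesssim\eta .
\end{equation}
The tuples $(a_j,\theta_j)$ allowed in the statement form a compact convex set. For such a tuple put
$$
f_j(y):=(K-k)*\sigma_j(\gamma_j(y))+\sum_{l\ne j}K*\sigma_l(\gamma_j(y)),
$$
so that $K*\sigma=\mathcal Sa_j+f_j$ on the $j$th arc. Since $K-k$ vanishes for $s=x=0$, we have $|\partial_y(K-k)|\lesssim|s|+|x|$ near the origin. With \eqref{far} and $\|\sigma\|=1$ this gives $\Lip f_j\le C\eta$, where $C$ does not depend on $q$. We take $q\ge2C$. Then the function $\tilde a_j$ which Lemma \ref{lem-bend} associates with $f_j$ has $\Lip\tilde a_j\le\eta$.

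For $1\le j<q$, the total force exerted by the first $j$ arcs on the others is, by \eqref{far},
$$
\Pi_j:=\sum_{p\le j<l}\int K*\sigma_p\,d\sigma_l=\eta\,\frac{\sin^2(\pi/q)}{\pi^2}\cos2\pi\theta_j+o(\eta).
$$
So $\Pi_j>0$ if $\theta_j=0$, and $\Pi_j<0$ if $\theta_j=1/2$. Let $\tilde\theta_j$ be the point of $[0,\frac12]$ nearest to $\theta_j+\Pi_j$.

By Schauder's theorem the continuous map $(a_j,\theta_j)\mapsto(\tilde a_j,\tilde\theta_j)$ has a fixed point. At this point every $\Pi_j$ vanishes. Since $K$ and $k$ are odd, $\int f_j=\Pi_{j-1}-\Pi_j=0$, where $\Pi_0=\Pi_q=0$. Hence $\mathcal Sa_j+f_j=0$ for all $j$.
\end{proof}

\section{Parameters and thresholds}\label{sec-param}

From here until Subsection \ref{sec-exact} we assume that $-1<t<-1/2$ and $|s|\le s_2$. The following parameters are chosen in the order listed. Each depends only on $t$ and on those before it.
\begin{itemize}
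\item $s_0\le s_2$ bounds the slopes. It is fixed in Lemma \ref{lem-equil}.
\item $M\gg1$ is the ratio between the distance from an arc to its neighbours and its size.
\item $\tau\ll1$ is the threshold for the square of the density near the arcs.
\item $u<1/4$ is the total mass of the arcs at each end. It is fixed in Lemma \ref{lem-Q}.
\item $N\gg1$ is an integer, and $\delta:=2/(uN)\ll1$ controls how fast the masses of the arcs vary. In particular $\delta\le\min(\tau^{3/2},1/(100M))$.
\end{itemize}
The constants implicit in $\lesssim$ do not depend on $M$, $\tau$, $u$ or $N$. There is one more integer $n\ge N$, which will tend to infinity. No constant depends on $n$ or on $s$.

\section{The variational problem}

\subsection{Masses}
Put
$$
w_j:=\frac{uN}{(N+j-1)(N+j)},\qquad v_j:=\sum_{l\ge j}w_l=\frac{uN}{N+j-1},\qquad j\ge1 .
$$
We consider finitely many \textit{particles}, numbered from left to right, with masses $m_j$ adding up to $1$. The first $n$ particles are \textit{arcs} with masses $w_1,\dots,w_n$, and the last $n$ are arcs with masses $w_n,\dots,w_1$. The remaining particles are \textit{points} of equal mass, lying in $[w_n,2w_n]$. The size $\ell_j$ of a particle is $m_j$ for an arc and $0$ for a point.

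Neighbouring masses differ by a factor of at most $2$, and $m_j\le\delta$. Moreover, if $S_{jp}$ is the total mass of the particles from $j$ to $p$ inclusive, then
\begin{equation}\label{mass}
m_j\le2m_p+\delta S_{jp}^2\qquad\text{for all }j,p .
\end{equation}
Indeed, $w_j=v_jv_{j+1}/(uN)$. So for $j\le p\le n$,
$$
w_j\le\frac{(v_{p+1}+S_{jp})^2}{uN}\le2w_p+\delta S_{jp}^2 .
$$
The same holds at the right end. If $j$ is an arc and $p$ is a point, we use this inequality with the $n$th arc in place of $p$. If $j$ and $p$ are arcs at opposite ends, then $S_{jp}\ge1/2\ge v_1$. In all other cases $m_j\le2m_p$.

\subsection{The energy}
The unknowns are the centres $X_1<X_2<\cdots$ on the real line and, for each arc, a function $a_j\in\mathcal A([-m_j/2,m_j/2])$. For an arc let $\vartheta_j$ be the image of $dy/m_j$ under $y\mapsto a_j(y)+iy$. For a point let $\vartheta_j$ be the unit mass at $0$. Thus $\vartheta_j$ is a probability measure on $\{|z|\le\ell_j\}$ with barycentre $0$. We write
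$$
X_{jl}=X_j-X_l,\quad\ell_{jl}=\max(\ell_j,\ell_l),\quad\sigma_j=m_j\vartheta_j(\,\cdot-X_j),
$$
and we let $\nu$ be the measure with mass $m_j$ at each $X_j$.

Put $W(x+iy)=-\int_1^xK(x'+iy)\,dx'$ for $x>0$, and $G(x+iy)=-\int_0^x(K-k)(x'+iy)\,dx'$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $j<l$ define
$$
\Delta_{jl}(x):=\chi\Big(\frac x{M\ell_{jl}}\Big)\Big(\iint W(x+z-w)\,d\vartheta_l(z)\,d\vartheta_j(w)-W(x)\Big),
$$
with $\Delta_{jl}=0$ if $\ell_{jl}=0$. We minimize the energy
$$
\sum_{j<l}m_jm_l\big(W(X_{lj})+\Delta_{jl}(X_{lj})\big)+\sum_{\text{arcs}}\Big(\mathcal J(a_j)+\frac12\iint G(z-w)\,d\sigma_j(z)\,d\sigma_j(w)\Big).
$$
Particles which are too close are thus treated as points; we shall see that this never happens to an arc of the minimizer. The barycentres vanish, so Taylor's formula and Lemma \ref{lem-K}(c) give
$$
|\Delta_{jl}|\lesssim1,\qquad|\Delta_{jl}'(x)|\lesssim\ell_{jl}^2\,x^{-3},\qquad|\Delta_{jl}''(x)|\lesssim\ell_{jl}^2\,x^{-4}.
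$$
Since $W(x)\to+\infty$ both as $x\to0$ and as $x\to\infty$, a minimizer exists. We fix one and translate it so that $0$ is a median of $\nu$.

\subsection{The equations for the centres}
For $j<l$ put $e_{lj}=-e_{jl}=-\Delta_{jl}'(X_{lj})/(1+t)$, and let $V=R*\nu$. Differentiating the energy in $X_j$, we get
\begin{equation}\label{EL}
\sum_{l\ne j}m_l\Big(\frac1{X_{jl}}+e_{jl}\Big)=V(X_j).
\end{equation}
Here
\begin{equation}\label{e1}
e_{jl}=0\ \text{ if }|X_{jl}|\le M\ell_{jl},\qquad|e_{jl}|\lesssim\frac{\ell_{jl}^2}{|X_{jl}|^3}.
\end{equation}
Let $g_l(x)$ be the value which $e_{jl}$ would take if particle $j$ were a point placed at $x$. It vanishes for $|x-X_l|\le M\ell_l$, and
\begin{equation}\label{e2}
|g_l(x)|+|x-X_l|\,|g_l'(x)|\lesssim\frac{m_l}{M|x-X_l|^2},\qquad|e_{jl}-g_l(X_j)|\lesssim\frac{m_j}{MX_{jl}^2}.
\end{equation}
Let us check the last inequality. If $\ell_j>\ell_l$, each of the two terms satisfies it separately. If $\ell_j\le\ell_l$, the two terms contain the same cutoff, and their difference is $O(\ell_j^2|X_{jl}|^{-3})$ because $\vartheta_j$ has barycentre $0$.

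\begin{lemma}\label{lem-tail}
There is $C_2$, depending only on $t$, such that $X_{j+1}-X_j\le C_2$ for all $j$ and
\begin{equation}\label{tail}
\nu(\{|x|>r\})\le C_2\,r^{-2},\qquad r>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL} and antisymmetry, for every function $\psi$,
$$
\sum_{j<l}m_jm_l\big(\psi(X_l)-\psi(X_j)\big)\big(K(X_{lj})+(1+t)e_{lj}\big)=0 .
$$
The last factor is at most $C/X_{lj}$. It is at most $-c$ if $X_{lj}\ge L-1$, where $L\ge2$ depends only on $t$. Taking for $\psi$ the indicator of a half-line, we see that no gap exceeds $L$.

Now let $\psi$ rise linearly from $0$ to $1$ on $[x,x+1]$ and be constant elsewhere. With $U(x)=\nu((-\infty,x])$ we get
$$
U(x)\big(1-U(x+L)\big)\lesssim\big(U(x+L)-U(x-L)\big)^2 .
$$
For $x<-L$ we have $1-U(x+L)\ge1/2$. Taking square roots and integrating gives $\int_{-\infty}^{-L}\sqrt U\lesssim1$. As $U$ is monotone, $U(-r)\lesssim r^{-2}$. The right tail is treated in the same way.
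\end{proof}

\section{The upper bound for the density}\label{sec-upper}

For a probability measure $\nu$ on $\R$ put
$$
F(z)=\int\frac{d\nu(x)}{z-x},\qquad V=R*\nu,\qquad Q(z)=V(z)^2-2\int\frac{V(z)-V(x)}{z-x}\,d\nu(x).
$$
On $\{|\Im z|\le1/4\}$ the functions $V$ and $Q$ are analytic, bounded and Lipschitz, with constants independent of $\nu$. They are real on $\R$. We write $Q_\pm=\max(\pm Q,0)$.

For our minimizer, multiply \eqref{EL} by $2m_j/(z-X_j)$, sum in $j$ and symmetrize. This gives $(F-V)^2=Q+\EE$ for $0<\Im z\le1/4$, where
\begin{equation}\label{loop}
\EE(z)=\sum_j\frac{m_j^2}{(z-X_j)^2}-\sum_{j\ne l}m_jm_l\,e_{jl}\Big(\frac1{z-X_j}-\frac1{z-X_l}\Big).
\end{equation}
The density of $\nu$ near $X_p$ at scale $y$ is measured by
$$
P_p(y):=|\Im F(X_p+iy)|=\sum_j\frac{m_j\,y}{X_{jp}^2+y^2}.
$$

\begin{lemma}\label{lem-upper}
Let $M$ be large enough. If $z=X_p+iy$ with $y\ge m_p$, then
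\begin{equation}\label{growth}
\nu([X_p-y,X_p+y])\lesssim y,\qquad\sup_{r>0}\Big|\sum_{|z-X_j|<r}\frac{m_j}{z-X_j}\Big|\lesssim1 .
\end{equation}
If also $y\le1/4$, then
\begin{equation}\label{local}
\big|P_p(y)^2-Q_-(X_p)\big|\lesssim P_p(y)\,\frac{m_p}y+y+\delta .
\end{equation}
Moreover, $|\EE(z)|\lesssim\delta/(\Im z)^2$ for all $z$ with $\Im z>0$.
\end{lemma}

\begin{proof}
For $y_0\ge0$ put $\tilde m_j=\max(m_j,y_0)$ and
$$
\Lambda(y_0)=\sup\{|F(X_j+iy)|:\ j\ge1,\ y\ge\tilde m_j\}.
$$
This is a continuous function of $y_0$, and $\Lambda(1)\le1$. We shall find $\Lambda\ge8$, depending only on $t$, such that
\begin{equation}\label{boot}
\Lambda(y_0)\le\Lambda\quad\Longrightarrow\quad\Lambda(y_0)\le\Lambda/2 .
\end{equation}
It then follows that $\Lambda(0)\le\Lambda$. Until $\Lambda$ is fixed, the implicit constants do not depend on it.

Assume that $\Lambda(y_0)\le\Lambda$. Looking at $\Im F$, we get
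\begin{equation}\label{gr}
\nu([X_j-r,X_j+r])\le2\Lambda r\qquad\text{for }r\ge\tilde m_j .
\end{equation}
Fix $z=X_p+iy$ with $y\ge\tilde m_p$, and put $r_j=|z-X_j|\ge y$. Then for all $r>0$,
\begin{equation}\label{sums}
\sum_{r_j\le r}m_j\le2\Lambda r,\qquad\sum_{r_j\ge r}\frac{m_j}{r_j^2}\le\frac{4\Lambda}r,\qquad\Big|\sum_{r_j<r}\frac{m_j}{z-X_j}\Big|\le8\Lambda .
\end{equation}
The first bound follows from \eqref{gr}, and the second from the first. The third sum is empty if $r\le y$, and otherwise the first two bounds show that it differs from $F(z)-F(X_p+ir)$ by at most $6\Lambda$. Since $S_{jp}\le2\Lambda r_j$, inequality \eqref{mass} gives
\begin{equation}\label{Sigma}
\Sigma:=\sum_j\frac{m_j\tilde m_j}{r_j^2}\le2P_p(y)\frac{\tilde m_p}y+4\delta\Lambda^2 .
\end{equation}
The first sum in \eqref{loop} is at most $\Sigma$ in modulus. We claim that the second is $O(\Lambda\Sigma/M)$.

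\smallskip
\textbf{1.} Consider the pairs with $\frac12\le r_l/r_j\le2$. By symmetry and \eqref{e1} we may assume that $\ell_{jl}=m_j$ and $|X_{jl}|>Mm_j$. Splitting according to whether $|X_{jl}|\le\tilde m_j$ and using \eqref{gr}, we get
\begin{equation}\label{near}
\sum_{l:\,|X_{jl}|>Mm_j}m_l\,\frac{m_j^2}{X_{jl}^2}\lesssim\frac{\Lambda\tilde m_j}{M^2}+\frac{\Lambda m_j}M\lesssim\frac{\Lambda\tilde m_j}M .
\end{equation}
The difference of the two fractions in \eqref{loop} has modulus $|X_{jl}|/(r_jr_l)$. So these pairs contribute $O(\Lambda\Sigma/M)$.

\smallskip
\textbf{2.} By symmetry it remains to consider the pairs with $r_l>2r_j$. Here we need cancellation. Every point between $X_p$ and $X_j$ is at distance at least $r_l/2$ from $X_l$. So \eqref{e2} gives $|g_l(X_p)|\lesssim m_l/(Mr_l^2)$ and
$$
e_{jl}\Big(\frac1{z-X_j}-\frac1{z-X_l}\Big)=\frac{g_l(X_p)}{z-X_j}+O\Big(\frac{m_l}{Mr_l^3}\Big)+O\Big(\frac{m_j}{Mr_jr_l^2}\Big).
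$$
Multiply by $m_jm_l$. Sum the first two terms in $j$ first, using the third and the first bounds in \eqref{sums}. Sum the last term in $l$ first, using the second bound. Each of the three results is $O(\Lambda\Sigma/M)$, and the claim is proved.

\smallskip
If $M\ge C\Lambda$, we conclude that $|\EE(z)|\le2\Sigma$. For $y\le1/4$, \eqref{Sigma} then yields
$$
|F(z)|\le C+\big(C+4\Lambda+8\delta\Lambda^2\big)^{1/2}\le\Lambda/2,
$$
provided that $\Lambda$ is a large enough constant; recall that $\delta\le1/100$. For $y>1/4$ we have $|F(z)|\le4$. This proves \eqref{boot}.

Now take $y_0=0$. Then \eqref{gr} and \eqref{sums} give \eqref{growth}. Also $(F(z)-V(X_p))^2=Q(X_p)+O(\Sigma+y)$. Since $2(\Im w)^2=|w^2|-\Re w^2$, this and \eqref{Sigma} give \eqref{local}. The last assertion follows from \eqref{loop}, \eqref{near} and $m_j\le\delta$.
\end{proof}

\section{The macroscopic density}\label{sec-limit}

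Call a probability measure $\nu$ on $\R$ an \textit{equilibrium} if it satisfies \eqref{tail} and $(F-V)^2=Q$ for $0<\Im z<1/4$. By Lemma \ref{lem-K}, $Q(x)\to K(\infty)^2/(1+t)^2$ as $|x|\to\infty$, uniformly over all measures satisfying \eqref{tail}. So there is $D$, depending only on $t$, such that for all these measures
\begin{equation}\label{D}
Q(x)>0\qquad\text{if }|x|\ge D .
\end{equation}

\begin{lemma}\label{lem-equil}
There is $s_0\in(0,s_2]$ such that for $|s|\le s_0$ every equilibrium has density $\pi^{-1}\sqrt{Q_-}$, and the set $\{x:Q(x)<0\}$ is an interval.
\end{lemma}

\begin{proof}
The function $F$ is bounded in the upper half-plane. Hence $\nu$ has density $\pi^{-1}|\Im F(x+i0)|=\pi^{-1}\sqrt{Q_-(x)}$, and $\spt\nu\subset[-D,D]$. Using Lemma \ref{lem-K}(d), choose $s_0$ so that $K'(x)<0$ for $0<|x|\le2D$.

Suppose that $\R\setminus\spt\nu$ has a bounded component. On it, $K*\nu$ is strictly decreasing. But $|K*\nu|=(1+t)\sqrt{Q_+}$ there, and this tends to zero at both endpoints, a contradiction. So $\spt\nu$ is an interval.

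Suppose that $Q(x_0)=0$ at an interior point of $\spt\nu$. As $Q\le0$ nearby, the zero has even order. So $F-V$ extends analytically across $x_0$, and the density is real analytic near $x_0$. Being non-negative, it is $O((x-x_0)^2)$. We may therefore differentiate the identity $K*\nu=0$, valid near $x_0$, under the integral sign at $x_0$. This gives $0=\int K'(x_0-x)\,d\nu(x)<0$, a contradiction.
\end{proof}

From now on $|s|\le s_0$, and $\nu$ again comes from the minimizer.

\begin{lemma}\label{lem-Q}
Given $\tau$, there are $u\in(0,1/4)$ and $c_1>0$ such that the following holds for every particle $p$ if $N$ is large enough.
\begin{enumerate}
\item[(a)] If $p$ is an arc, then $Q_-(X_p)\le\tau$.
\item[(b)] If $\nu((-\infty,X_p])\ge u/2$ and $\nu([X_p,\infty))\ge u/2$, then $Q_-(X_p)\ge c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q$ is Lipschitz, an equilibrium with $Q(x)\le-\tau$ has mass at least $c\tau^{3/2}$ on each side of $x$. Take $u<\min(c\tau^{3/2},1/4)$.

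Consider any sequence of minimizers with $N\to\infty$, where $n$ and $s$ may vary. By \eqref{tail}, along a subsequence $s$ converges, $\nu$ converges weakly, and $V$ and $Q$ converge locally uniformly. By the last assertion of Lemma \ref{lem-upper}, the limit is an equilibrium.

If (a) fails along the sequence, the offending centres $X_p$ stay bounded by \eqref{D}. At a limit point $x$ we have $Q(x)\le-\tau$, while the mass on one side of $x$ is at most $u$. This contradicts the choice of $u$.

If no $c_1$ works in (b), we can choose the sequence and centres $X_p$ as in (b) so that $Q_-(X_p)\to0$. The centres stay bounded by \eqref{tail}. A limit point $x$ has mass at least $u/2$ on each side, and $Q(x)\ge0$. This contradicts Lemma \ref{lem-equil}.
\end{proof}

\section{Gaps and slopes}\label{sec-gaps}

\begin{lemma}\label{lem-sep}
Let $\tau$ be small enough in terms of $M$. If $p$ is an arc, then $|X_{lp}|>2Mm_p$ for all $l\ne p$.
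\end{lemma}

\begin{proof}
Put $y=m_p/\sqrt\tau$. Then $y\le\tau$, because $m_p\le\delta\le\tau^{3/2}$. By \eqref{local} and Lemma \ref{lem-Q}(a), $P_p(y)^2\lesssim\tau+P_p(y)\sqrt\tau$, so $P_p(y)\lesssim\sqrt\tau$. In other words,
\begin{equation}\label{few}
\sum_{|X_{lp}|\le y}m_l\lesssim m_p,\qquad\sum_{|X_{lp}|>y}\frac{m_l}{X_{lp}^2}\lesssim\frac{m_p}{y^2}.
\end{equation}
By \eqref{mass}, applied in both directions, the particles with $|X_{lp}|\le y$ have $m_l\approx m_p$. So their number is bounded by a constant depending only on $t$.

Suppose that $|X_{lp}|\le2Mm_p$ for some $l\ne p$. Let $A\ge2$ be a large constant. If $\tau$ is small in terms of $A$ and $M$, the pigeonhole principle gives $r\in[2Mm_p,y/A]$ such that no particle has $r<|X_{lp}|\le Ar$. Let $j_1<j_2$ be the first and the last particles with $|X_{lp}|\le r$. Subtract equation \eqref{EL} for $j_1$ from that for $j_2$.

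By \eqref{e1}, $|e_{jl}|\le1/(2|X_{jl}|)$. So the particles with $|X_{lp}|\le r$ contribute at least $cm_p/r$ to the left hand side. For the other particles, $\sum m_l/X_{lp}^2\lesssim m_p/(Ar)^2$ by \eqref{few}, and $m_l\lesssim m_p+\delta X_{lp}^2$ by \eqref{mass} and \eqref{growth}. So their contribution is, in modulus, at most
$$
C\sum_{|X_{lp}|>Ar}m_l\,\frac{r+m_p+m_l}{X_{lp}^2}\lesssim\frac{m_p}{A^2r}+\delta .
$$
The right hand side is $V(X_{j_2})-V(X_{j_1})=O(r)=O(\tau)$. Altogether
$$
\frac{m_p}r\lesssim\frac{m_p}{A^2r}+\tau .
$$
Since $m_p/r\ge\sqrt\tau$, this is impossible if $A$ is large and $\tau$ is small.
\end{proof}

\begin{lemma}\label{lem-gap}
There is $C_3$, depending on $t$ and the parameters but not on $n$ or $s$, such that $X_{p+1}-X_p\le C_3m_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $g=X_{p+1}-X_p$. By Lemma \ref{lem-tail}, $g\le C_2$. If $p$ does not satisfy the hypothesis of Lemma \ref{lem-Q}(b), then it is one of the $N$ outermost arcs at one end. So $m_p\ge w_N$, and we are done.

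Otherwise, by \eqref{local}, $P_p(y)\ge\sqrt{c_1}/2$ for $Am_p\le y\le1/A$, where $A$ depends on $c_1$. Here we use that $\delta$ is small in terms of $c_1$. We may assume that $g>m_p$. Put $z=X_p+im_p$ and $r_j=|z-X_j|$. If $r_j<g$, then $X_j\le X_p$, so all the corresponding numbers $1/(z-X_j)$ lie in one quadrant. Hence \eqref{growth} gives $\sum_{r_j<g}m_j/r_j\lesssim1$, and therefore
$$
\int_{m_p}^gP_p(y)\,\frac{dy}y\lesssim\sum_{r_j<g}\frac{m_j}{r_j}+\sum_{r_j\ge g}\frac{m_j\,g}{r_j^2}\lesssim1 .
$$
Comparing with the lower bound for $P_p$, we see that $\min(g,1/A)/m_p$ is bounded. As $g\le C_2$, so is $g/m_p$.
\end{proof}

\begin{lemma}\label{lem-slope}
Let $M$ be large enough in terms of $s_0$. Then $\Lip a_j\le s_0$ for every arc, and the measure $\sigma^{(n)}=\sum_j\sigma_j$ satisfies
\begin{equation}\label{exact}
\iint_{z\ne w}K(z-w)\big(\psi(z)-\psi(w)\big)\,d\sigma^{(n)}(z)\,d\sigma^{(n)}(w)=0
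\end{equation}
for every Lipschitz function $\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-sep}, all the cutoffs $\chi$ equal $1$ near the minimizer. So \eqref{EL} says that the total force $\sum_{l\ne j}\int K*\sigma_l\,d\sigma_j$ on each particle is zero. For an arc $j$ put
$$
f_j(y):=\Big((K-k)*\sigma_j+\sum_{l\ne j}K*\sigma_l\Big)(X_j+a_j(y)+iy).
$$
This function has mean zero, since $K-k$ is odd. By Lemmas \ref{lem-K}(c) and \ref{lem-sep} and by \eqref{growth},
$$
m_j\Lip f_j\lesssim m_j^2+m_j\sum_{|X_{jl}|>2Mm_j}\frac{m_l}{X_{jl}^2}\lesssim\frac1M .
$$
The derivative in $a_j$ of all the terms of the energy other than $\mathcal J(a_j)$ is $\psi\mapsto-\int f_j\psi$. As $\mathcal J$ and the constraint set are convex, the first order condition shows that $a_j$ minimizes $\mathcal J(a)-\int f_ja$. By Lemma \ref{lem-bend}, $\Lip a_j\le C/M\le s_0$ and $\mathcal Sa_j+f_j=0$ a.e. So the force vanishes at every point particle and almost everywhere on every arc, which gives \eqref{exact}.
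\end{proof}

\section{The end of the proof of Main Lemma}\label{sec-end}

All the parameters are now fixed, so the constants depend only on $t$.

\subsection{Exact patterns for $-1<t<-1/2$}\label{sec-exact}
Let $n\to\infty$. By Lemma \ref{lem-gap}, all the centres lie in $[-C_3,C_3]$. Along a subsequence, $\sigma^{(n)}$ converges weakly to a probability measure $\sigma$, and for each $j$ the $j$th arcs from the left and from the right converge. The limit arcs have masses $w_j$ and slopes at most $s_0$, and they obey the bounds of Lemmas \ref{lem-sep} and \ref{lem-gap}. The centres of the left arcs increase to a point $\alpha$, and those of the right arcs decrease to a point $\beta$.

Outside the $j$ outermost arcs at each end, all particles have mass at most $2w_j$, which tends to $0$ as $j\to\infty$. So \eqref{growth} and Lemma \ref{lem-gap} show that the rest of $\sigma$ is a measure $\varrho(x)\,dx$ on $[\alpha,\beta]$, of mass $1-2u$, with
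$$
C_0^{-1}\le\varrho\le C_0 .
$$
This defines $C_0$.

The union of $[-C_3-1,C_3+1]$ with the arcs is a $C$-regular continuum. Indeed, every arc crosses the real axis, and the intervals $(X_j-m_j,X_j+m_j)$ belonging to the arcs are disjoint. The integrand in \eqref{exact} is bounded and is continuous off the diagonal, and $\sigma$ has no atoms. So \eqref{exact} holds for $\sigma$, and by \eqref{weak}, $K*\sigma=0$ $\sigma$-a.e. Thus $\sigma$ is an exact pattern.

Let $\sigma'$ be obtained from $\sigma$ by keeping the segment $[\alpha,\beta]$ and only the $j_0$ outermost arcs at each end. By (F1),
$$
\|K*\sigma'\|_{L^2(\sigma')}\le\|K*(\sigma-\sigma')\|_{L^2(\sigma)}\lesssim\|\sigma-\sigma'\|^{1/2}\to0\qquad\text{as }j_0\to\infty .
$$
We claim that $\sigma'(B(z,r))\gtrsim r$ for $z\in\spt\sigma'$ and $r\le1$, uniformly in $j_0$. This is clear on $[\alpha,\beta]$, since $\beta-\alpha\gtrsim1$. Let $z$ lie on the $j$th arc from one end. If this arc is not contained in $B(z,r)$, it provides enough mass by itself. If the arcs $1,\dots,j$ are all contained in $B(z,r)$, the mass is at least $w_1$. Otherwise let $l<j$ be the last arc not contained in $B(z,r)$. By Lemma \ref{lem-gap},
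$$
r\lesssim w_l+\dots+w_j\le3(w_{l+1}+\dots+w_j)\le3\,\sigma'(B(z,r)).
$$

\subsection{From exact patterns to $\varepsilon$-patterns}
If $-1<t<-1/2$, take the measure $\sigma'$ above with $j_0$ large. If $-1/2\le t<-1/2+\varepsilon_0$, let $s_0$ and $\sigma'$ be given by Section \ref{sec-half}, and put $C_0=1$.

In both cases $\sigma'$ consists of finitely many disjoint arcs of slope at most $s_0$ and at most one horizontal segment, and its translates by $\Z\omega$ are disjoint. It satisfies (a) and (e) of Main Lemma with $\varepsilon/3$ in place of $\varepsilon$. It satisfies (b)--(d) with a constant independent of $s$ and $\varepsilon$. For (d), use the points $\alpha$ and $\beta$ in the first case, and points of two different arcs in the second. For (c) in the second case, join the $q$ arcs to the origin by segments.

Replace each arc by an inscribed polygonal line, and replace $\varrho$ by its averages over a fine partition of $[\alpha,\beta]$. The slopes remain at most $s_0$, and the densities remain in $[C_0^{-1},C_0]$. As the mesh tends to zero, the derivatives of the polygonal lines and the densities converge in $L^2$. So the force exerted by each piece on itself converges in $L^2$, by (F3) and the boundedness of the Hilbert transform. The other contributions to the force converge uniformly. Hence (e) holds with $2\varepsilon/3$ if the mesh is small.

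Finally, make the segments disjoint by deleting a short piece at both ends of each, keeping at least its middle half. By (F1), if the deleted mass is small enough, then (a) and (e) hold with $\varepsilon$. These two operations change the constants in (b)--(d) by a bounded factor only. The result is an $\varepsilon$-pattern for $(s+i,1)$. Together with the patterns for $\omega=1$ from Section \ref{sec-plan}, this proves Main Lemma. \qed

\begin{thebibliography}{CMPT}

\bibitem[CLZ]{CLZ} V. Chousionis, S. Li and L. Zhang, \textit{On singular integrals with non-negative kernels in the Heisenberg group}, arXiv:2605.17680.

\bibitem[CMPT]{CMPT} V. Chousionis, J. Mateu, L. Prat and X. Tolsa, \textit{Calder\'on--Zygmund kernels and rectifiability in the plane}, Adv. Math. 231 (2012).

\bibitem[Ch]{Ch} P. Chunaev, \textit{A new family of singular integral operators whose $L^2$-boundedness implies rectifiability}, J. Geom. Anal. 27 (2017).

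\bibitem[CMT1]{CMT1} P. Chunaev, J. Mateu and X. Tolsa, \textit{Singular integrals unsuitable for the curvature method whose $L^2$-boundedness still implies rectifiability}, J. Anal. Math. 138 (2019).

\bibitem[CMT2]{CMT2} P. Chunaev, J. Mateu and X. Tolsa, \textit{A family of singular integral operators which control the Cauchy transform}, Math. Z. 294 (2020); arXiv:1803.02854.

\bibitem[D1]{D1} G. David, \textit{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\bibitem[D2]{D2} G. David, \textit{Des int\'egrales singuli\`eres born\'ees sur un ensemble de Cantor}, C. R. Acad. Sci. Paris 332 (2001).

\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, \textit{Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoam. 1 (1985).

\bibitem[DS]{DS} G. David and S. Semmes, \textit{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

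\bibitem[DKM]{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, \textit{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory 95 (1998).

\bibitem[H]{H} P. Huovinen, \textit{A nicely behaved singular integral on a purely unrectifiable set}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[JN]{JN} B. Jaye and F. Nazarov, \textit{Three revolutions in the kernel are worse than one}, Int. Math. Res. Not. (2018).

\bibitem[L]{L} J.-C. L\'eger, \textit{Menger curvature and rectifiability}, Ann. of Math. 149 (1999).

\bibitem[M1]{M1} P. Mattila, \textit{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[M2]{M2} P. Mattila, \textit{Rectifiability; a survey}, arXiv:2112.00540.

\bibitem[MMV]{MMV} P. Mattila, M. Melnikov and J. Verdera, \textit{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. 144 (1996).

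\bibitem[MRS]{MRS} M. G. Mora, L. Rondi and L. Scardia, \textit{The equilibrium measure for a nonlocal dislocation energy}, Comm. Pure Appl. Math. 72 (2019).

\bibitem[Mu]{Mu} C. Muscalu, \textit{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited II}, Rev. Mat. Iberoam. 30 (2014).

\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \textit{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension $1$}, Acta Math. 213 (2014).

\bibitem[O]{O} OpenAI, \textit{Riesz transforms and uniform rectifiability in higher codimension}, preprint (2026), github.com/openai/math.

\end{thebibliography}

\end{document}
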